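\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\def\gg{\mathfrak g}
\def\gh{\mathfrak h}
\def\ga{\mathfrak a}
\def\L{\mathcal L}
\def\Z{\mathbb Z}
\def\bA{\mathbf A}
\def\bG{\mathbf G}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Universal central extensions of twisted Lie algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
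\begin{document}
\maketitle

\begin{abstract}
We determine the universal central extension of every perfect twisted
form of a simply connected Chevalley algebra, over any commutative base
ring. The main tool is a change of rings sequence that holds for all
perfect Lie algebras. We also find exactly when the descent construction
of Pianzola, Prelat and Sun is universal, and describe the action of
automorphisms on the central K\"ahler differentials.
\end{abstract}

\section{Introduction}

In what follows $k$ is an arbitrary commutative ring, $R$ is a commutative
unital $k$-algebra, and $(\Omega_R,d)$ is the module of K\"ahler
differentials of $R/k$. We let $\gg$ be the simply connected Chevalley
$\Z$-form of a simple complex Lie algebra, and put $\gg_R=\gg\otimes_\Z R$.
A {\it twisted form} of $\gg_R$ is an $R$-Lie algebra $\L$ such that
$\L_S=\L\otimes_RS$ is isomorphic to $\gg_S$ for some faithfully flat
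$R$-algebra $S$. Our subject is the central extensions of $\L$ as a Lie
algebra over $k$.

Suppose for a moment that $k$ is a field of characteristic $0$. Kassel
\cite{Ka} showed that the universal central extension of $\gg_R$ has
kernel $\Omega_R/dR$. For forms split by a finite Galois extension,
Pianzola, Prelat and Sun \cite[Proposition 4.22]{PPS} descended Kassel's
algebra to a central extension of $\L$ by $\Omega_R/dR$, and asked whether
it is universal. Sun \cite{Sun} proved this for a class of forms
containing the multiloop Lie tori. The universal central extension of
Galois twisted forms was later described by Pianzola, Prelat and Sepp
\cite{PPSe}. Outside characteristic $0$, the computations known to us
concern split algebras. Kassel's theorem persists once small primes are
inverted, van der Kallen \cite{vdK} treats the case $k=R$, and Gao and
Shang \cite{GS} treat $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$ in small
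characteristic.

We remove both the Galois hypothesis and the restriction on $k$. Whenever
a twisted form $\L$ has a universal central extension, we show that its
kernel is
$$
H_2^k(\L)\simeq H_2^R(\L)\oplus\Omega_R/dR,
$$
and we give its bracket (Theorem \ref{main}). The first summand is a
twisted form of van der Kallen's module, and vanishes if $6\in R^\times$.
The proof starts from an exact sequence comparing central extensions over
$k$ and over $R$ for {\it any} perfect $R$-Lie algebra (Theorem
\ref{sequence}). This sequence also shows that, over a field of any
characteristic, Galois descent produces the universal central extension
of every perfect Lie algebra. For twisted forms we compute the kernel and
cokernel of the comparison map for an arbitrary \'etale covering and an
arbitrary $k$ (Theorem \ref{descent}). Either can be nonzero.

Several of our tools have earlier counterparts. Cocycles defined by a
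connection occur for smooth gauge algebras in \cite{NWo}, and their
universality in that setting is proved in \cite{JW}. That Leibniz homology
replaces $\Omega_R/dR$ by $\Omega_R$ goes back to Loday and Pirashvili
\cite{LP}. The last three terms of our sequence are dual to a sequence of
derivations of Neher and Pianzola \cite{NP}, which they split under
hypotheses that hold for finite \'etale coverings with $R$ flat over $k$.
The link between invariant forms, differentials and second homology also
appears in \cite{NWa} for current algebras and in \cite{CT} for certain
graded algebras.

\section{Generalities on central extensions and change of rings}

Let $\L$ be a Lie algebra over $R$, and let $K$ stand for $k$ or $R$. The
Leibniz homology $HL_n^K(\L)$ is the homology of the complex of tensor
powers of $\L$ over $K$, with differential
$$
\partial(x_1\otimes\cdots\otimes x_n)=\sum_{i<j}(-1)^j\,
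x_1\otimes\cdots\otimes[x_i,x_j]\otimes\cdots\otimes\widehat{x_j}
\otimes\cdots\otimes x_n,
$$
the bracket being in the $i$th place. We let $R$ act on the first tensor
factor. Then $\partial$ is $R$-linear, even for $K=k$. The exterior powers
form a quotient complex, whose homology is $H_n^K(\L)$.

Let $T_K(\L)$ be the quotient of $\L\otimes_K\L$ by the image of
$\partial$. The classes $\la x,y\ra$ of the tensors $x\otimes y$ thus
satisfy
\begin{equation}\label{relation}
\la x,[y,z]\ra=\la[x,y],z\ra-\la[x,z],y\ra .
\end{equation}
Let $Q_K(\L)$ be the $K$-span of the elements $\la x,x\ra$, and put
$U_K(\L)=T_K(\L)/Q_K(\L)$. The map $\pi:\la x,y\ra\mapsto[x,y]$ has kernel
$HL_2^K(\L)$ on $T_K(\L)$ and kernel $H_2^K(\L)$ on $U_K(\L)$.

Recall that $\L$ has a universal central extension over $K$ if and only if
it is perfect. This extension is then $\pi:U_K(\L)\to\L$, with bracket
$[u,v]=\la\pi u,\pi v\ra$ (see \cite{vdK} and \cite{Ne}). We write
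$\widehat\L=U_k(\L)$.

A bilinear map $\beta$ on $\L$ is {\it invariant} if
$\beta([x,y],z)=\beta(x,[y,z])$. We denote by $\kappa:\L\times\L\to B(\L)$
the universal invariant $R$-bilinear map. The module $B(\L)$ is a quotient
of $\L\otimes_R\L$, and its formation commutes with base change.

\begin{lemma}\label{invariant}
Assume $\L$ is perfect.

(1) An invariant $k$-bilinear map $\beta$ on $\L$ is symmetric and
satisfies $\beta(ax,y)=\beta(x,ay)$ for $a\in R$. Hence it factors through
a $k$-linear map on $B(\L)$.

(2) The map $s(x,y)=\la x,y\ra+\la y,x\ra\in T_K(\L)$ is invariant.
\end{lemma}
\pf (1) Since brackets span $\L$, it suffices to note that
\begin{gather*}
\beta([x,y],z)=-\beta(x,[z,y])=\beta([z,x],y)=\beta(z,[x,y]),\\
\beta(ax,[y,z])=\beta([x,ay],z)=\beta(x,a[y,z]).
\end{gather*}

(2) The element $s([x,y],z)-s(x,[y,z])$ is the class of
$\partial(x\otimes y\otimes z-z\otimes x\otimes y)$. \qed

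Let $I$ be the kernel of $R\otimes_kR\to R$, so that $\Omega_R=I/I^2$ and
$da$ is the class of $1\otimes a-a\otimes1$. Put $M=\L\otimes_k\L$ and
$$
\delta_a(x,y)=x\otimes ay-ax\otimes y\in IM.
$$
The sequence $0\to\Omega_R\to(R\otimes_kR)/I^2\to R\to0$ splits as a
sequence of right $R$-modules, so it stays exact when tensored with $\L$
on the right. Tensoring next with $\L$ on the left gives an exact sequence
\begin{equation}\label{jets}
\Tor_1^R(\L,\L)\longrightarrow\Omega_R\otimes_R\L\otimes_R\L
\longrightarrow IM/I^2M\longrightarrow0,
\end{equation}
in which $da\otimes x\otimes y$ goes to $\delta_a(x,y)$. We compose the
first arrow with $\kappa$ and define
$$
N(\L)=\coker\big(\Tor_1^R(\L,\L)\to\Omega_R\otimes_RB(\L)\big).
$$
If $\L$ is flat over $R$, then $N(\L)=\Omega_R\otimes_RB(\L)$.

\begin{theorem}\label{sequence}
Let $\L$ be a perfect Lie algebra over $R$.

(1) There is a natural exact sequence of $R$-modules
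$$
HL_3^k(\L)\to HL_3^R(\L)\to N(\L)\buildrel\iota\over\to
HL_2^k(\L)\to HL_2^R(\L)\to0,
$$
where $\iota(da\otimes\kappa(x,y))=\la x,ay\ra-\la ax,y\ra$.

(2) If $2\in R^\times$, the same formula gives an exact sequence of
$k$-modules
$$
H_3^k(\L)\to H_3^R(\L)\to N(\L)\to H_2^k(\L)\to H_2^R(\L)\to0.
$$
\end{theorem}
\pf (1) Let $E_\bullet$ be the kernel of the surjection from the tensor
complex over $k$ to that over $R$, both taken in degrees $n\geq1$. Then
$E_1=0$ and $E_2=IM$. By the long exact homology sequence, we need only
identify $E_2/\partial E_3$ with $N(\L)$.

The module $E_3$ is spanned by the two kinds of tensors to which
$\partial$ is applied below:
\begin{align*}
\partial(x\otimes y\otimes az-ax\otimes y\otimes z)
 &=\delta_a([x,y],z)-\delta_a(x,[y,z]),\\
\partial(x\otimes ay\otimes z-ax\otimes y\otimes z)
 &=\delta_a(x,[z,y])-\delta_a([x,z],y).
\end{align*}
Thus $\partial E_3$ is spanned precisely by the relations that make each
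$\delta_a$ invariant. By Lemma \ref{invariant} it contains the elements
$\delta_a(x,by)-\delta_a(bx,y)$, and these span $I^2M$. Therefore
$E_2/\partial E_3$ is the quotient of $IM/I^2M$ by the invariance
relations. By (\ref{jets}) this quotient is $N(\L)$.

(2) Let $E'_\bullet$ be the corresponding kernel for the exterior
complexes. As $2$ is invertible, the relations defining an exterior power
are the images of the operators $1+\tau$, for $\tau$ an adjacent
transposition. The relations over $k$ therefore map onto those over $R$,
so $E_n\to E'_n$ is onto. Since $(1+\tau)/2$ is idempotent,
$E'_2=E_2/(1+\tau)E_2$. Finally,
$(1+\tau)\delta_a(x,y)=\delta_a(x,y)-\delta_a(y,x)$ vanishes in $N(\L)$
because $\kappa$ is symmetric. Hence $E'_2/\partial E'_3=N(\L)$. \qed

\begin{remark}{\rm
Part (2) fails in characteristic $2$. Let $k=\mathbb F_2$, let $\ga=k^3$
with the cross product, and let $\L=\ga\otimes R$ with $R=k[t]$. Then
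$H_2^R(\L)=0$ and $B(\L)=R$, so $N(\L)$ has dimension $1$ in degree $1$.
The degree $1$ part of $\widehat\L$ is $T_k(\ga)$, whose dual is
identified with $\Der(\ga)$ by the dot product. This space contains the
inner derivations and the diagonal matrices of trace $0$. So $H_2^k(\L)$
has dimension at least $2$ in degree $1$.}
\end{remark}

\begin{corollary}\label{basechange}
If $\L$ is perfect and $A$ is an \'etale $R$-algebra, then
$A\otimes_RT_k(\L)\to T_k(\L_A)$ is an isomorphism.
\end{corollary}
\pf The theorem gives a natural exact sequence of $R$-modules
\begin{equation}\label{Tsequence}
HL_3^R(\L)\to N(\L)\buildrel\iota\over\to T_k(\L)\to T_R(\L)\to0.
\end{equation}
Since $A$ is flat and $\Omega_A=A\otimes_R\Omega_R$, the terms other than
$T_k(\L)$ commute with base change to $A$. Apply the five lemma. \qed

A {\it connection} on $\L$ is a $k$-linear map
$\nabla:\L\to\Omega_R\otimes_R\L$ with $\nabla(ax)=da\otimes x+a\nabla x$.
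It is a {\it Lie connection} if moreover
$\nabla[x,y]=[\nabla x,y]+[x,\nabla y]$.

\begin{proposition}\label{connection}
(1) If $\L$ is perfect and $\nabla$ is a Lie connection on $\L$, then
$\la x,y\ra\mapsto(\la x,y\ra,\kappa(x,\nabla y))$ is an isomorphism
$$
T_k(\L)\simeq T_R(\L)\oplus\big(\Omega_R\otimes_RB(\L)\big),
$$
under which $\iota$ becomes the inclusion of the second summand.

(2) Suppose that $\L_S\simeq\ga\otimes_kS$, where $S/R$ is \'etale and
faithfully flat, and $\ga$ is a $k$-Lie algebra which is finitely generated
and projective as a module. Then $\L$ has a Lie connection.
\end{proposition}
\pf (1) The map $c(x,y)=\kappa(x,\nabla y)$ is $R$-linear in $x$, and
$$
c(x,[y,z])=\kappa(x,[y,\nabla z])-\kappa(x,[z,\nabla y])
=c([x,y],z)-c([x,z],y).
$$
So $c$ is defined on $T_k(\L)$. As
$c(x,ay)-c(ax,y)=da\otimes\kappa(x,y)$, it is a retraction of the map
$\Omega_R\otimes_RB(\L)\to T_k(\L)$. The cokernel of this map is
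$T_R(\L)$ by (\ref{Tsequence}).

(2) By descent $\L$ is a finitely generated projective module, so it has
a connection $\nabla_0$. The defect
$\nabla_0[x,y]-[\nabla_0x,y]-[x,\nabla_0y]$ is $R$-bilinear. We must show
that it lies in the image of the map
$$
\Hom_R(\L,\Omega_R\otimes_R\L)\to\Hom_R(\L\otimes_R\L,\Omega_R\otimes_R\L)
$$
given by the same formula, and this can be tested after tensoring with
$S$. Since $\Omega_S=S\otimes_R\Omega_R$, the connection $\nabla_0$
extends to $\L_S$. It differs there from the Lie connection $1\otimes d$
of $\ga\otimes_kS$ by an $S$-linear map, which is the required preimage.
\qed

We will also need the following consequence of the fact that the relative
Frobenius of an \'etale map is an isomorphism \cite[Tag 0EBS]{St}. Assume
$pR=0$ for a prime $p$, and let $m$ be a power of $p$. For an $R$-module
$V$, let $V^{[m]}$ be $V$ with $r\in R$ acting as $r^m$. Then for every
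\'etale $R$-algebra $A$,
\begin{equation}\label{frobenius}
A\otimes_RV^{[m]}\buildrel\sim\over\longrightarrow(A\otimes_RV)^{[m]},
\qquad a\otimes v\mapsto a^m\otimes v.
\end{equation}

\section{The case of Chevalley algebras}

Let $\Phi$ be the root system of $\gg$. We count $A_1$ and $B_2$ as being
of type $C$, and call all roots long if there is only one root length.
We have $\gg=\gh\oplus\bigoplus_\alpha\Z e_\alpha$, where the coroots
$h_\alpha=[e_\alpha,e_{-\alpha}]$ span $\gh$. Let $(\,|\,)$ be the
invariant form with $(e_\alpha|e_{-\alpha})=1$ for $\alpha$ long. The
quadratic form $q(x)=(x|x)/2$ takes integer values, and
$q(h_\alpha)=(e_\alpha|e_{-\alpha})\in\{1,2,3\}$. The value $3$ occurs only
in type $G_2$.

In type $C$, long root vectors occur in brackets only with even
coefficients, so $\gg_R$ cannot be perfect unless $2\in R^\times$.
Accordingly we put $\Lambda=\Z[1/2]$ in type $C$ and $\Lambda=\Z$
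otherwise. {\it In this section scalars in $\gg$ and $\gh$ are extended to
$\Lambda$, and all rings are $\Lambda$-algebras.} We use these elementary
facts about root systems.

\smallskip
(a) If $\beta$ is long and $\alpha(h_\beta)=1$, then
$[e_\beta,e_{\alpha-\beta}]=\pm e_\alpha$, and neither $\alpha+\beta$ nor
$\alpha-2\beta$ is a root. Such a $\beta$ exists for every short $\alpha$.
Outside type $C$ the long roots form an irreducible system of rank at
least $2$, and such a $\beta$ exists for every $\alpha$.

(b) Each $h_\alpha$ is part of a basis of $\gh$, and the $h_\alpha$ with
$\alpha$ long span $\gh$.

(c) Every root takes the value $1$ on $\gh$. Every nonzero sum of two roots
takes one of the values $1,2,3$. (For nonproportional roots, evaluate on
the coroot of the longer one.)
\smallskip

The weight arguments below follow the method of \cite{vdK}. For invariant
forms and their descent, compare \cite{NPPS}.

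\begin{lemma}\label{split}
(1) The algebra $\gg_R$ is perfect, and its centroid is $R$.

(2) The form $(\,|\,)$ induces an isomorphism $B(\gg_R)\simeq R$.

(3) $Q_R(\gg_R)=0$.

(4) $H_2^R(\gg_R)=H_2^\Lambda(\gg)\otimes R$. This module vanishes if
$6\in R^\times$, or if $\Phi$ is of type $A_n$ $(n\geq4)$, $E_6$, $E_7$ or
$E_8$.
\end{lemma}
\pf Fix a long root $\theta$ and put $e=e_\theta$. An ideal containing
$e_\beta$ contains $h_\beta$, and hence every $e_\alpha$ with
$\alpha(h_\beta)\in\Lambda^\times$. It follows from (a), or in type $C$
from the irreducibility of $\Phi$, that $e$ generates $\gg$ as an ideal.

(1) Perfectness follows from (c), and implies that the centroid consists
of $R$-linear maps. It is thus graded by the root lattice. Let $\chi$ be
an element of weight $\lambda$. If $\lambda$ is a root, then $\chi=0$ by
(c), since $\chi$ commutes with $\ad\gh$. If
$\lambda\notin\Phi\cup\{0\}$, then $\chi$ kills $\gh$, and so kills
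$e\in[\gh,e]$. If $\lambda=0$, then $\chi(e)\in Re$. As $\chi$ is
determined by $\chi(e)$, it is a scalar.

(2) We may take $R=\Lambda$. Since $e$ generates $\gg$ as an ideal,
$B(\gg)=\kappa(e,\gg)$. If $\alpha(h_\theta)\geq0$, then $[e,e_\alpha]=0$.
So $\kappa(e,\cdot)$ kills $[e_\alpha,\gg]$, which contains $h_\alpha$ and
$e_\alpha$. If $\alpha(h_\theta)=-1$, it kills
$e_\alpha=\pm[e_{\alpha+\theta},e_{-\theta}]$ for the same reason. Hence
$B(\gg)$ is generated by $\kappa(e,e_{-\theta})$, whose image in $\Lambda$
is $1$.

(3) Again we may take $R=\Lambda$. By (2) and Lemma \ref{invariant} there
is $t\in T_\Lambda(\gg)$ with $s(x,y)=(x|y)t$. For $h\in\gh$, relation
(\ref{relation}) gives
$$
\la h,h_\alpha\ra=\alpha(h)s(e_\alpha,e_{-\alpha})=(h|h_\alpha)t.
$$
Thus $\la h,h'\ra=(h|h')t$ on $\gh$. Choosing $h$ with $\theta(h)=1$, we
get $t=s(h,h_\theta)=2t$. So $s=0$ and $\la\gh,\gh\ra=0$. It remains to
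show that $\la e_\alpha,e_\alpha\ra=0$, and in type $C$ this follows from
$s=0$.

In the other types, take $\beta$ as in (a) and put $\gamma=\alpha-\beta$.
Since $[e_\alpha,e_\beta]=0$, relation (\ref{relation}) yields
$\la e_\alpha,e_\alpha\ra=\pm\la[e_\alpha,e_\gamma],e_\beta\ra$. Now
$\alpha-\gamma$ is a root and $\alpha-2\gamma=2\beta-\alpha$ is not, so
$[e_\alpha,e_\gamma]$ is $0$ or $\pm2e_{\alpha+\gamma}$. By
(\ref{relation}), every $u\in T_\Lambda(\gg)$ of weight $\lambda$ satisfies
\begin{equation}\label{weight}
\la\pi u,h\ra=-\lambda(h)u\qquad(h\in\gh).
\end{equation}
The element $u=\la e_{\alpha+\gamma},e_\beta\ra$ has weight $2\alpha$ and
$\pi u=0$. Taking $h=h_\beta$ gives $2u=0$, as needed.

(4) The first assertion holds because $U_\Lambda(\gg)\to\gg$ splits as a
map of modules and commutes with base change. By (\ref{weight}), the part
of $H_2^R(\gg_R)$ of weight $\lambda\neq0$ is killed by $\lambda(\gh)$. By
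(c) it vanishes if $6\in R^\times$ or if $\lambda$ is a root. The weights
$2\alpha$ arising from $\la e_\alpha,e_\alpha\ra$ contribute nothing, so
suppose $\lambda$ is a sum of two nonproportional roots. In type $A_n$ with
$n\geq4$ it has a coordinate $0$ and a coordinate $\pm1$, so it takes the
value $1$. In type $E$ it takes the value $1$ too, because any two roots
lie in a subsystem $A_n$ with $n\geq4$.

The weight $0$ part of $U_R(\gg_R)$ is spanned by the
$t_\alpha=\la e_\alpha,e_{-\alpha}\ra=-t_{-\alpha}$. If
$\alpha+\beta+\gamma=0$, then (\ref{relation}) gives a linear relation
between $t_\alpha,t_\beta,t_\gamma$. Its coefficients are nonzero structure
constants, which are units in the cases considered. By induction on
height, the $t_\alpha$ with $\alpha$ simple span. They map to a basis of
$\gh_R$, so $\pi$ is injective in weight $0$. \qed

The Killing form of $\gg_R$ may be zero, so the next statement needs a
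proof. We adapt the argument for the symmetry of the extremal form, based
on Premet's identities (see \cite{CI}). For $\mu\in R^\times$, call
$x\in\gg_R$ {\it $\mu$-extremal} if, for all $y,z\in\gg_R$,
\begin{align}
[x,[x,y]]&=-2\mu(x|y)x,\label{ext1}\\
[x,[y,[x,z]]]&=\mu\big((x|z)[x,y]+(x|y)[x,z]-(x|[y,z])x\big).\label{ext2}
\end{align}
A long root vector is $1$-extremal. Indeed, it suffices to check this over
$\mathbb Q$. There (\ref{ext1}) is immediate, and (\ref{ext2}) follows by
expanding $\ad[x,[x,y]]$.

\begin{proposition}\label{isometry}
Every $\varphi\in\Aut_R(\gg_R)$ preserves $(\,|\,)$.
\end{proposition}
\pf By Lemma \ref{split}(2), $\varphi$ multiplies the form by a unit
$\mu^{-1}$. For a long root $\theta$, the element $x=\varphi(e_\theta)$ is
then $\mu$-extremal. We work over $R[t]$. For $\alpha$ long and $\beta$
any root, $y=\exp(t\ad e_\beta)(e_\alpha)$ is $1$-extremal. Evaluate
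$[x,[y,[x,[y,z]]]]$ in two ways, using (\ref{ext2}) first for $x$ and then
for $y$. With the help of (\ref{ext1}), the results are
$$
2\mu(x|y)(y|z)x+\mu w\qquad\text{and}\qquad2\mu(x|y)(y|z)x+w,
$$
where $w=(x|[y,z])[x,y]+(x|y)[x,[y,z]]$. Hence $(\mu-1)w=0$. It is enough
to show that the coefficients of the elements $w$, as $\alpha$, $\beta$
and $z\in\gg$ vary, generate the unit ideal of $R$.

Suppose they all vanish in a residue field $F$ of $R$. The coefficients of
$1$ and $t$ in the various $y$ span $\gg$, by (a) and (b). The linear form
$(x|\cdot)$ is nonzero on $\gg_F$, so we can choose $y$ with $(x|y)\neq0$
in $F(t)$. For this $y$ we have $w=0$ for all $z\in\gg_{F(t)}$. Taking
$z=x$ gives $2\mu(x|y)^2x=0$. Thus $F$ has characteristic $2$, and $\Phi$
is not of type $C$.

The equation $w=0$ says that the image of $\ad x\ad y$ is contained in the
span of $[x,y]$. By (\ref{ext2}), $\ad x$ then has rank at most $2$. But
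$\theta$ is a sum of two long roots $\gamma,\gamma'$, so the image of
$\ad e_\theta$ contains $e_\gamma$, $e_{\gamma'}$ and $h_\theta$. This is a
contradiction. \qed

Derivations and automorphisms of such algebras over fields have been much
studied (see \cite{KY} for a recent treatment of the simple quotients). We
prove the form of the result that we need.

\begin{lemma}\label{derivations}
(1) Let $F$ be a field, of characteristic $\neq2$ if $\Phi$ is of type
$G_2$. Then $\dim\Der_F(\gg_F)\leq\dim\gg_F$.

(2) Let $\Phi$ be of type $G_2$ and $V$ a $\Z_{(2)}$-module. For every
derivation $D:\gg\to\gg\otimes V$, the derivation $2D$ is inner.
\end{lemma}
\pf Let $V$ be any $\Lambda$-module, and $D:\gg\to\gg\otimes V$ a
derivation of weight $\lambda$.

{\it Weight zero.} Write $De_\alpha=e_\alpha\otimes c_\alpha$. Applying $D$
to $[h,e_\alpha]$ shows that all roots vanish on $D\gh$. Moreover
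$Dh_\alpha=h_\alpha\otimes(c_\alpha+c_{-\alpha})$. For $\alpha$ long, some
root takes a unit value on $h_\alpha$, so $Dh_\alpha=0$. By (b), $D\gh=0$
and $c_{-\alpha}=-c_\alpha$ for all $\alpha$.

If $\alpha+\beta+\gamma=0$, then $c_\alpha+c_\beta+c_\gamma$ is killed by
the structure constant of any two of these roots. One such constant is
$\pm1$, except for three short roots of $G_2$, where it is $\pm2$. So $c$,
or $2c$ in type $G_2$, extends to a homomorphism $\Z\Phi\to V$. In case
(1), the derivations of weight $0$ therefore have dimension at most the
rank of $\Phi$. In case (2), $2D$ is inner because $\gh=\Hom(\Z\Phi,\Z)$.

{\it Nonzero weight.} We have $\lambda(h)D=-\ad(Dh)$ for $h\in\gh$.
Together with (c), this finishes the proof of (2). Now let $V=F$. If
$\lambda$ is nonzero on $\gh_F$, then $D$ is inner. So (1) will follow if
we show that $D=0$ when $\lambda\neq0$ vanishes on $\gh_F$. Such a
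$\lambda$ is not a root, and hence $D\gh=0$.

Suppose $De_\alpha=ce_\beta\neq0$ with $\alpha$ long. By Proposition
\ref{isometry}, applied to $1+\varepsilon D$ over the dual numbers, the
element $x=e_\alpha+\varepsilon ce_\beta$ is $1$-extremal. The distinct
roots $\alpha$ and $\beta$ agree on $\gh_F$, so $\beta(h_\alpha)=2$ in $F$.
There are three possibilities for the integer $\beta(h_\alpha)$.

If it is $-2$, then $\beta=-\alpha$ and $c=(e_\alpha|De_\alpha)$. But
$(y|Dz)$ satisfies (\ref{relation}), so it is alternating by Lemma
\ref{split}(3). This contradicts $c\neq0$.

If it is $-1$, then $F$ has characteristic $3$. From $\alpha(h_\beta)=2$ in
$F$ we see that $\beta$ is long. Equation (\ref{ext1}) with
$y=e_{-\alpha-\beta}$ shows that one of $h_\alpha\pm h_\beta$ vanishes in
$\gh_F$. But $q(h_\alpha\pm h_\beta)\in\{1,3\}$ is not divisible by $9$.

If it is $0$, then $F$ has characteristic $2$. Put $r=q(h_\beta)$. Equation
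(\ref{ext2}) with $y=e_{-\alpha}$ and $z=e_{-\beta}$ gives
$rh_\alpha+h_\beta=0$ in $\gh_F$. So $4$ divides
$q(rh_\alpha+h_\beta)=r^2+r$. This forces $r=3$, which is the excluded
case.

Thus $D$ kills all long root vectors. Suppose finally that
$De_\gamma\neq0$ with $\gamma$ short, so that $\gamma'=\gamma+\lambda$ is a
root. For each long $\alpha$ with $\gamma(h_\alpha)=1$ we have
$De_\gamma=\pm[e_\alpha,De_{\gamma-\alpha}]$. Hence
$\gamma'-\alpha\in\Phi\cup\{0\}$, and $\gamma'$ makes an acute angle with
$\alpha$. The sum of these $\alpha$ is
$\frac12\sum_{\alpha\ {\rm long}}\gamma(h_\alpha)\alpha$, which is a
positive multiple of $\gamma$ by Weyl group invariance. So $\gamma'$ makes
an acute angle with $\gamma$. Then $\lambda=\gamma'-\gamma$ is a root, a
contradiction. \qed

\section{The case of twisted forms}

Perfectness is preserved and reflected by faithfully flat base change. A
twisted form of $\gg_R$ therefore has a universal central extension if and
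only if $R$ is a $\Lambda$-algebra. We assume this in the present section.
By an {\it \'etale covering} of $R$ we mean a faithfully flat \'etale
$R$-algebra.

The $\Lambda$-group scheme $\bA$ of automorphisms of $\gg$ need not be
smooth, or even flat. Indeed, by Castillo-Ramirez and Elduque \cite{CE}, in
type $G_2$ its fibre in characteristic $2$ is the smooth group
$\mathbf{PGSp}_6$, of dimension $21$. Nevertheless we have the following.

\begin{proposition}\label{etale}
Every twisted form $\L$ of $\gg_R$ is split by an \'etale covering.
\end{proposition}
\pf The module $\L$ is finitely generated and projective, so the scheme $X$
of isomorphisms $\gg_R\to\L$ is affine and finitely presented. It suffices
to prove that $X(R)\neq\emptyset$ when $R$ is strictly henselian local.

Let $F$ be the prime field of the residue field of $R$, and $1_F$ the
identity of $\bA(F)$. Take $S$ faithfully flat with $X_S\simeq\bA_S$, and a
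prime of $S$ above the maximal ideal of $R$. Let $\xi$ be the image in $X$
of the identity point of $\bA_S$ at this prime. It lies in the closed
fibre. We will use that smoothness at a point descends along flat base
change, and that a smooth $R$-scheme with nonempty closed fibre has an
$R$-point.

Let $\bG$ be the adjoint Chevalley group scheme. By (c), the map
$\bG\to\bA$ is injective on the tangent spaces of the fibres at $1_F$. We
also note the following.

\smallskip
$(*)$ If a neighbourhood of $1_F$ in $\bG$ maps to a $\Lambda$-scheme $Z$
of finite type, bijectively on the tangent spaces of the fibres at $1_F$,
then $Z$ is smooth at the image of $1_F$.
\smallskip

To see this, embed $Z$ locally in a smooth scheme $Y$ whose fibre has the
same tangent space. The map from $\bG$ to $Y$ is \'etale at $1_F$, hence
injective on local rings. As it factors through $Z$, we have $Z=Y$ locally.

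Unless $\Phi$ is of type $G_2$ and $F=\mathbb F_2$, Lemma
\ref{derivations}(1) and $(*)$ show that $\bA$ is smooth at $1_F$. Then
$X$ is smooth at $\xi$, and we are done.

Consider the remaining case. By the result of \cite{CE} just quoted,
$X\otimes R/2R$ is smooth over $R/2R$. Near any point of the closed fibre
we may thus embed $X$ in a smooth $R$-scheme $Y$ which coincides with $X$
modulo $2$. (Keep a maximal subset of the equations of $X$ with independent
differentials at that point.) The ideal of $X$ in $Y$ has the form
$(2f_1,\dots,2f_m)$. Let $J$ be the annihilator of $2$ in $R$. If $J=R$,
then $X$ is smooth, so assume $J\neq R$.

Let $X'\subset X$ be the closed subscheme defined by the annihilator of
$2$ in $\mathcal O_X$. Its formation commutes with flat base change. Since
$Y$ is flat over $R$, we have locally
\begin{equation}\label{Xprime}
X'=V(f_1,\dots,f_m)\otimes_RR/J .
\end{equation}
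An $R/J$-point of $X'$ lifts to an $R$-point of a suitable $Y$ by Hensel's
lemma. The $f_i$ take values in $J$ at this point, so it lies on $X$. It
therefore suffices to show that $X'$ is smooth over $R/J$ at $\xi$.

Write $\bA$ near $1_F$ in the same way, as $V(2g_1,\dots,2g_l)$ in a smooth
$\Z$-scheme of relative dimension $n$. Put $Z=V(g_1,\dots,g_l)$. Since
$\bG$ is flat, a neighbourhood of $1_F$ in $\bG$ maps to $Z$. Let $\omega$
be the conormal module of the identity section of $\bA$ over $\Z_{(2)}$.
Then $\Hom(\omega,V)=\Der(\gg,\gg\otimes V)$. The module $\omega$ maps onto
its analogue for $\bG$, which is free of rank $14$ and represents the
inner derivations. By Lemma \ref{derivations}(2),
$$
\omega\simeq\Z_{(2)}^{14}\oplus\omega',\qquad2\omega'=0.
$$
On the other hand, $\omega$ is the quotient of $\Z_{(2)}^n$ by the
differentials $2\,dg_i$ along the identity section. By the theory of
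elementary divisors, the $dg_i$ span a space of dimension $n-14$ modulo
$2$. The fibre of $Z$ thus has a tangent space of dimension $14$ at $1_F$,
and $Z$ is smooth there by $(*)$.

By (\ref{Xprime}) over $S$, the scheme $X'\otimes_RS$ agrees with
$Z\otimes S/JS$ near the chosen identity point. Hence $X'$ is smooth over
$R/J$ at $\xi$. \qed

\begin{theorem}\label{main}
Let $k$ be a commutative ring, $R$ a commutative $k$-algebra, and $\L$ a
twisted form of $\gg_R$. If $\gg$ is of type $C_n$ $(n\geq1)$, assume that
$2\in R^\times$.

(1) The algebra $\L$ has a Lie connection $\nabla$. It also has a unique
$R$-bilinear form $(\,|\,)$ which corresponds to that of $\gg_S$ under
every isomorphism $\L_S\simeq\gg_S$.

(2) The universal central extension of $\L$ over $k$ is
$$
\widehat\L\simeq U_R(\L)\oplus\Omega_R/dR,\qquad
[u+z,u'+z']=[u,u']+\overline{(\pi u\,|\,\nabla\pi u')}.
$$
In particular $H_2^k(\L)\simeq H_2^R(\L)\oplus\Omega_R/dR$. The embedding
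of $\Omega_R/dR$ in $\widehat\L$ does not depend on $\nabla$.

(3) The module $H_2^R(\L)$ is \'etale locally isomorphic to
$H_2^\Lambda(\gg)\otimes R$. If $6\in R^\times$, or if $\gg$ is of type
$A_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$, then it vanishes and
$\widehat\L\simeq\L\oplus\Omega_R/dR$.

(4) Every $\varphi\in\Aut_k(\L)$ is semilinear with respect to some
$\sigma\in\Aut_k(R)$, and its lift to $\widehat\L$ acts on $\Omega_R/dR$ by
$\overline{a\,db}\mapsto\overline{\sigma(a)\,d\sigma(b)}$. In particular,
$R$-linear automorphisms fix $\Omega_R/dR$ pointwise.
\end{theorem}
\pf By Proposition \ref{etale} we may identify $\L_S$ with $\gg_S$ for an
\'etale covering $S/R$.

(1) The connection exists by Proposition \ref{connection}(2). The descent
datum is an automorphism of $\gg_{S\otimes_RS}$, so it preserves
$(\,|\,)$ by Proposition \ref{isometry}. The form therefore descends to
$\L$. By the same proposition it is compatible with every other splitting.

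(2) By Lemma \ref{split} and faithful flatness, the form identifies $B(\L)$
with $R$, and $Q_R(\L)=0$. Proposition \ref{connection}(1) now gives
$$
T_k(\L)\simeq U_R(\L)\oplus\Omega_R,\qquad
\la x,x\ra\mapsto\big(0,(x|\nabla x)\big).
$$
The inclusion of $\Omega_R$ is $\iota$, which does not involve $\nabla$. So
everything follows once we show that the $k$-span of the elements
$(x|\nabla x)$ is $dR$.

Over $S$, the difference $D=\nabla-1\otimes d$ is an $S$-linear derivation
$\gg_S\to\Omega_S\otimes_S\gg_S$. The $S$-bilinear map $(x|Dy)$ satisfies
(\ref{relation}), so it is alternating by Lemma \ref{split}(3). Therefore
\begin{equation}\label{dq}
(x|\nabla x)=d\,q(x)\quad\text{in }\Omega_S\qquad(x\in\L).
\end{equation}
Since $\Omega_R\subset\Omega_S$, polarization gives
$(x|\nabla y)+(y|\nabla x)=d(x|y)$ in $\Omega_R$. Every element of $R$ is a
sum of values $(x|y)$, so our span contains $dR$.

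For the converse, fix $x\in\L$ and put $b=q(x)\in S$. We do not know that
$b\in R$, but $2b=(x|x)\in R$, and $db\in\Omega_R$ by (\ref{dq}). For an
\'etale $R$-algebra $A$, let
$$
W(A)=\{a\in A:\ 2a=0,\ da=0\}.
$$
Then $b\otimes1-1\otimes b$ is a \v Cech $1$-cocycle with values in $W$.

Now $W(A)$ is the kernel of $d$ from the $2$-torsion of $A$ to the
$2$-torsion of $\Omega_A$. Both modules are obtained by flat base change
from $R$, and $d$ is linear between them if we let $a\in A/2A$ act as
$a^2$. By (\ref{frobenius}) for $R/2R$, it follows that
$W(A)\simeq A\otimes_RW(R)$ naturally in $A$, where $R$ acts on $W(R)$
through squares. The \v Cech complex of a module for a faithfully flat
extension is exact in positive degrees. So there is $w\in W(S)$ with
$b-w\in R$. Hence $(x|\nabla x)=d(b-w)\in dR$.

(3) This follows from Lemma \ref{split}(4) by flat base change.

(4) The centroid of $\L$ consists of $R$-linear maps, and its formation
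commutes with flat base change. By Lemma \ref{split}(1) it equals $R$.
Conjugation by $\varphi$ on the centroid defines $\sigma$. Twisting the
module structure of $\L$ by $\sigma$ gives another twisted form, so the
uniqueness in (1) yields $(\varphi x|\varphi y)=\sigma((x|y))$. The lift of
$\varphi$ sends $\la x,y\ra$ to $\la\varphi x,\varphi y\ra$. The assertion
now follows from $\iota\big((x|y)\,da\big)=\la x,ay\ra-\la ax,y\ra$. \qed

\begin{example}{\rm
Even for $k=\mathbb C$, the theorem covers forms that no finite Galois
extension splits. Let $R$ be the coordinate ring of the quotient of
${\rm SL}_2$ by a maximal torus. This variety is simply connected, and its
Picard group is $\Z$. Let $P$ be a generator and
$\L=\mathfrak{sl}(R\oplus P)$. Finite \'etale coverings of $R$ are trivial,
so a Galois splitting would give $\L\simeq\mathfrak{sl}_2(R)$. Then
$R\oplus P\simeq P'\oplus P'$ for an invertible module $P'$, and $P$ would
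be a square. Thus there is no such splitting, yet
$\widehat\L\simeq\L\oplus\Omega_R/dR$.}
\end{example}

\section{The descent construction}

Let $\L$ be any perfect $R$-Lie algebra and $S/R$ an \'etale covering.
Define
$$
\mathcal D(\L,S)=\ker\big(U_k(\L_S)\rightrightarrows
U_k(\L_{S\otimes_RS})\big).
$$
There is a canonical homomorphism $\rho:\widehat\L\to\mathcal D(\L,S)$.

If $S/R$ is Galois with group $G$, then $S\otimes_RS=\prod_GS$ and
$\mathcal D(\L,S)=U_k(\L_S)^G$. Suppose in addition that $\L$ is the form
of $\gg_R$ attached to a cocycle $u\in Z^1(G,\Aut_S(\gg_S))$. Then $g\in G$
acts on $\L_S=\gg_S$ as $u_g\circ g$, and on $U_k(\gg_S)$ by the unique
lift of this map. So for $k$ a field of characteristic $0$,
$\mathcal D(\L,S)$ is the algebra $\L_{\widehat u}$ of \cite{PPS}.

For an \'etale $R$-algebra $A$, let $C(A)=\ker(d:A\to\Omega_A)$ be its ring
of constants. We write $\check H^i(S/R,C)$ for the \v Cech cohomology of
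this functor. In the Galois case it is $H^i(G,C(S))$.

\begin{theorem}\label{descent}
Let $\L$ be a perfect $R$-Lie algebra and $S/R$ an \'etale covering.

(1) The map $\rho$ is an isomorphism if $pR=0$ for a prime $p$, or if $R$
is a $\mathbb Q$-algebra and $S/R$ is Galois. In particular, it is an
isomorphism whenever $k$ is a field and $S/R$ is Galois.

(2) If $\L$ is a twisted form of $\gg_R$, then for any $k$ there is an
exact sequence
$$
0\longrightarrow\check H^1(S/R,C)\longrightarrow\widehat\L
\buildrel\rho\over\longrightarrow\mathcal D(\L,S)\longrightarrow
\check H^2(S/R,C)\longrightarrow0.
$$
\end{theorem}
\pf (1) Assume $pR=0$ and put $m=p^2$. Since $d(r^p)=0$, Theorem
\ref{sequence} gives $\la r^px,y\ra=\la x,r^py\ra$ in $T_k(\L)$ for
$r\in R$. It follows that $Q_k(\L)$ is a submodule of $T_k(\L)^{[m]}$.
Indeed, for $p$ odd it is spanned by the $s(x,y)$, and
$r^ms(x,y)=s(r^mx,y)$. For $p=2$ we have $r^4\la x,x\ra=\la r^2x,r^2x\ra$.
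In this way $\widehat\L$ becomes an $R$-module.

Let $A$ be \'etale over $R$. By Corollary \ref{basechange} and
(\ref{frobenius}), the map $a\otimes t\mapsto a^mt$ identifies
$A\otimes_RT_k(\L)^{[m]}$ with $T_k(\L_A)^{[m]}$. It sends
$A\otimes_RQ_k(\L)$ into $Q_k(\L_A)$. Every $x\in\L_A$ can be written as
$\sum a_i^mx_i$ with $x_i\in\L$, and then
$$
\la x,x\ra=\sum_ia_i^{2m}\la x_i,x_i\ra+\sum_{i<j}(a_ia_j)^ms(x_i,x_j).
$$
So the image is all of $Q_k(\L_A)$. Thus
$U_k(\L_A)\simeq A\otimes_R\widehat\L$ naturally in $A$, and $\rho$ is
bijective by faithfully flat descent of modules.

Now let $R$ be a $\mathbb Q$-algebra and $S/R$ Galois. By Lemma
\ref{invariant}, the map $s$ induces an exact sequence of
$\mathbb Q[G]$-modules
$$
B(\L_S)\longrightarrow T_k(\L_S)\longrightarrow U_k(\L_S)\longrightarrow0.
$$
It stays exact on taking invariants. The invariants of the first two terms
are $B(\L)$ and, by Corollary \ref{basechange}, $T_k(\L)$. Hence
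$U_k(\L_S)^G=\widehat\L$.

(2) For $A$ \'etale over $R$, the proof of Theorem \ref{main}(2) provides
exact sequences, natural in $A$,
\begin{gather*}
0\to C(A)\to A\to dA\to0,\\
0\to dA\buildrel\iota\over\to T_k(\L_A)\to U_k(\L_A)\to0.
\end{gather*}
Let $\mathcal H^i$ be the \v Cech cohomology of $A\mapsto dA$ for $S/R$. By
Corollary \ref{basechange}, the \v Cech complexes of the two middle terms
are resolutions of $R$ and of $T_k(\L)$. The first sequence therefore gives
$\mathcal H^0/dR\simeq\check H^1(S/R,C)$ and
$\mathcal H^1\simeq\check H^2(S/R,C)$. The second gives
$$
0\to\mathcal H^0\to T_k(\L)\to\mathcal D(\L,S)\to\mathcal H^1\to0.
$$
Dividing the first two terms by $dR$ finishes the proof. \qed

\begin{example}{\rm
Both obstructions occur, so neither condition in the second case of
Theorem \ref{descent}(1) can be dropped.

(i) Let $k=\mathbb C$ and $R=\mathbb C[x,y,z]/(xyz,\,x+y+z-1)$, the ring of
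a triangle of lines. Take $S=R_x\times R_y\times R_z$. The three open sets
and their pairwise intersections are reduced and connected, so their rings
of constants are $\mathbb C$. The triple intersection is empty. Hence
$\check H^1(S/R,C)=\mathbb C$ and $\check H^2(S/R,C)=0$. The algebra
$\mathcal D(\gg_R,S)$ is the quotient of $\widehat{\gg_R}$ by a central
line.

(ii) Let $k=\Z$ and $S=\Z[t,(2t-1)^{-1}]$, and let $G=\Z/2\Z$ act by
$t\mapsto1-t$. Since $2t-1$ is a unit, $S$ is Galois over $R=S^G$. We have
$C(S)=S\cap\mathbb Q=\Z$, so $H^1(G,C(S))=0$ and $H^2(G,C(S))=\Z/2\Z$. For
$\gg$ not of type $C$, the algebra $\mathcal D(\gg_R,S)$ is a central
extension of $\gg_R$ containing $\widehat{\gg_R}$ with index $2$. It is not
even perfect.}
\end{example}

\begin{remark}{\rm
A semisimple simply connected $R$-group scheme is the Weil restriction,
from a finite \'etale $R$-algebra $R'$, of a group with absolutely almost
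simple fibres \cite[\S6.4]{Co}. After decomposing $R'$ according to type,
Theorem \ref{main} therefore describes the universal central extension of
the Lie algebra of every such group, whenever this Lie algebra is perfect.
The only twisted forms left aside are those of type $C$ with
$2\notin R^\times$. They have no universal central extension, and we have
not computed their second homology.}
\end{remark}

\end{document}
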